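\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\0}{\bar 0}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[subsection]
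\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{subsection}

\begin{document}

\title[Stratification for Harish-Chandra pairs]{Stratification and projective dimension for infinite-dimensional Lie superalgebra representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor triangular geometry of Lie superalgebras has been developed for modules that are locally finite over the even part. This excludes Verma modules, Harish-Chandra modules, and most modules over the enveloping algebra.

Let $\g$ be any finite-dimensional complex Lie superalgebra and $(\g,K)$ any Harish-Chandra pair. We classify the localizing tensor ideals in the stable category of all $(\g,K)$-modules. They correspond to the subsets of the space of nonzero odd elements whose square is a semisimple element of $\Lie K$, taken up to conjugation and scaling. The classifying support is given by Duflo--Serganova functors. It has the tensor product property, it detects finite projective dimension, and it realizes every closed set on a finitely generated module.

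This yields a support theory for Category $\cO$ of every classical Lie superalgebra. In particular, finiteness of projective dimension in $\cO$ can be tested on odd weight vectors, which extends a theorem of Coulembier and Serganova for $\mathfrak{gl}(m|n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A module for an elementary abelian $p$-group is projective exactly when its restrictions to all cyclic shifted subgroups, over all extension fields, are projective \cite{BCR96}. Criteria of this kind culminate in the stratification theorems for finite groups and finite group schemes \cite{BIK11,BIKP18}, which classify the localizing tensor ideals of the stable module category. Those theorems use two features of the category: compact objects are dualizable, and a large noetherian cohomology ring acts. Balmer's theory of homological residue fields and nilpotence \cite{Bal20} also rests on the first feature.

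\subsection{}
For a classical Lie superalgebra $\g=\g_{\0}\oplus\g_{\bar1}$, the analogous program has been carried out for modules that are sums of finite-dimensional simple $\g_{\0}$-modules. Boe, Kujawa and Nakano \cite{BKN17} computed the Balmer spectrum for $\mathfrak{gl}(m|n)$. Hamil and Nakano \cite{HN24} proved a nilpotence theorem and determined the homological spectrum when $\g$ has a suitable splitting subalgebra, in the sense of Serganova and Sherman \cite{SS22}, and supports can be realized. Under such hypotheses, which hold in Type A, Hamil \cite{Ham25} classified the localizing tensor ideals. Gorelik, Hoyt, Serganova and Sherman \cite[Section 10]{GHSS22} conjectured that Duflo--Serganova functors \cite{DS05} detect projectivity of finite-dimensional modules, and a projectivity criterion in this setting is announced in \cite{SSV24}.

Much less is known for other representations. Coulembier and Serganova \cite{CS17} showed that a module in Category $\cO$ for $\mathfrak{gl}(m|n)$ has finite projective dimension if and only if its associated variety is trivial. The ``only if'' direction is available for all basic Lie superalgebras \cite{Hir25}. Lai, Nakano and Wilbert \cite{LNW25} studied the cohomology and complexity of $\cO$ in general, as a step toward a support theory. For the enveloping algebra $U(\g)$ there is B\o gvad's criterion for finite global dimension \cite{Bog84}. There is also the criterion of Drupieski and Kujawa \cite{DK19} for a finite-dimensional module in odd characteristic to have finite projective dimension. Duflo--Serganova functors of unitarizable modules are studied in \cite{Sch26}. This leaves the following problem.

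\begin{problem}\label{P:main}
Construct a support theory for the infinite-dimensional representations of a Lie superalgebra which has the tensor product property, detects finite projective dimension, and classifies the localizing tensor ideals.
\end{problem}

Both features mentioned above fail here. Finitely generated modules are not dualizable and are not closed under tensor products. The cohomology ring may be finite-dimensional while there are infinitely many ideals. Moreover, the support of a module in $\cO$ need not be closed (Section~\ref{SS:examples}).

\subsection{}
This paper solves Problem~\ref{P:main} for every Harish-Chandra pair $(\g,K)$. The Lie superalgebra is only assumed to be finite-dimensional, and $K$ need not be reductive or connected. Suitable choices of $K$ give all $U(\g)$-modules, weight modules, Category $\cO$ and its parabolic versions, and Harish-Chandra modules.

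Call an odd element $x$, defined over an extension field of $\C$, \emph{homological} if $x^2=\frac12[x,x]$ is a semisimple element of $\Lie K$. Let $\cX$ be the set of homological elements up to field extension, conjugation by $K$, and scaling. Each $x$ has a Duflo--Serganova functor $\DS_x$, and we put $\supp M=\{x\in\cX:\DS_xM\neq0\}$. Let $\Stab(\g,K)$ be the homotopy category of acyclic complexes of injective $(\g,K)$-modules.

\begin{theorem}\label{T:main}
Let $(\g,K)$ be a Harish-Chandra pair.
\begin{itemize}
\item[(a)] Support gives a bijection between the localizing tensor ideals of $\Stab(\g,K)$ and the subsets of $\cX\setminus\{0\}$.
\item[(b)] One has $\supp(M\otimes N)=\supp M\cap\supp N$ for all $M,N$.
\item[(c)] A $(\g,K)$-module $M$ has finite projective dimension, or equivalently finite injective dimension, if and only if $\supp M\subseteq\{0\}$.
\item[(d)] Every nonempty closed subset of $\cX$ is the support of a finitely generated module.
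\end{itemize}
\end{theorem}

In Category $\cO$ the criterion in (c) becomes much simpler.

\begin{theorem}\label{T:O}
Let $\g$ be a classical Lie superalgebra, $\ft$ a Cartan subalgebra of $\g_{\0}$, and $M\in\cO$. Then $M$ has finite projective dimension in $\cO$ if and only if $\DS_xM=0$ for every nonzero $\ft$-weight vector $x\in\g_{\bar1}$ with $[x,x]\in\ft$.
\end{theorem}

For $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$ this is a finite test, with one condition for each isotropic root. The categories of \cite{HN24,Ham25} correspond to $\Lie K=\g_{\0}$, and Theorem~\ref{T:main} needs no splitting or realization hypothesis there. Our concern, however, is the case $\Lie K\neq\g_{\0}$, where to our knowledge no classification was available.

\subsection{}
The proof uses neither detecting subalgebras nor cohomology rings. We form the Duflo--Serganova complex of the regular bimodule of $(\g,K)$, a version of the Hecke algebra of Knapp and Vogan \cite{KV95}. This gives objects $\kappa_x$ which behave like the residue fields in Neeman's classification for commutative rings \cite{Nee92}.

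The main point is that these objects generate the unit. We build from them a Lie superalgebra cochain complex whose cohomology is that of $K/T$, where $T$ is a maximal torus. Since $K/T$ has nonzero Euler characteristic, this complex generates the unit. The last step is modeled on the Becker--Gottlieb transfer \cite{BG75}, and it takes the place of splitting subgroups. Our complexes attached to graded modules are variants of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG78,AAH00}.

\subsection{}
Section~\ref{S:prelim} sets up the categories and Section~\ref{S:supp} defines supports. The residue objects are constructed in Section~\ref{S:residue} and shown to generate in Section~\ref{S:gen}. Section~\ref{S:strat} contains the classification and a nilpotence theorem, and Section~\ref{S:real} the realization theorem. Projective dimension, Category $\cO$, and examples are treated in Section~\ref{S:app}.

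\section{Preliminaries}\label{S:prelim}

\subsection{Harish-Chandra Pairs}
We work over $\C$. Vector spaces are $\Z_2$-graded, the sign rule is in force, and $\Pi$ denotes parity change. A \emph{Harish-Chandra pair} $(\g,K)$ consists of a finite-dimensional Lie superalgebra $\g$, a linear algebraic group $K$ acting on $\g$ by automorphisms $\Ad$, and an equivariant embedding of $\fk=\Lie K$ in $\g_{\0}$ such that $\Ad$ differentiates to the adjoint action. A \emph{$(\g,K)$-module} is a $\g$-supermodule with a compatible rational action of $K$ whose differential is the action of $\fk$.

With even morphisms, these modules form a locally noetherian Grothendieck category $\cC=\cC_{(\g,K)}$. Its noetherian objects are the finitely generated modules. The tensor product over $\C$ makes $\cC$ symmetric monoidal. The projective dimension of $M$ means $\sup\{n:\Ext^n_{\cC}(M,-)\neq0\}$.

Fix a maximal torus $T$ of $K$, with Lie algebra $\ft$ and character group $X(T)$. Write $V=\g_{\bar1}$. Let $S=\bigoplus_nS^n$ be the ring of polynomial functions on $V$, regarded as purely even. Let $\{x_i\}$ be a basis of $V$ consisting of weight vectors, with dual basis $\{\xi_i\}\subset S^1$. Set $n_0=\dim\g_{\0}$.

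\subsection{Induced Modules}
A module is called \emph{induced} if it has the form $\Ind W=U(\g)\otimes_{U(\g_{\0})}W$ for a $(\g_{\0},K)$-module $W$. By the tensor identity, the product of an induced module with any module is induced.

\begin{lemma}\label{L:induced}
Induced modules have projective and injective dimension at most $n_0$. Every injective module is a summand of an induced module.
\end{lemma}

\begin{proof}
A $(\g_{\0},K)$-module $W$ has a resolution of length $\dim\g_{\0}/\fk$ with terms $U(\g_{\0})\otimes_{U(\fk)}(\Lambda^i(\g_{\0}/\fk)\otimes W)$. Extensions out of such a term are extensions of rational $K$-modules, and these vanish above degree $\dim K$. So $\cC_{(\g_{\0},K)}$ has global dimension at most $n_0$.

The functors $\Ind$ and $\Coind=\Hom_{U(\g_{\0})}(U(\g),-)$ are exact and are the two adjoints of restriction. The projection $\Ind W\to\Lambda^{\rm top}V\otimes W$ has an adjoint $\Ind W\to\Coind(\Lambda^{\rm top}V\otimes W)$, which is an isomorphism by the PBW theorem. Thus induced and coinduced modules are the same, and the bounds follow. Finally, every module $M$ embeds in $\Coind M$.
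\end{proof}

We write $Q\to\C$ for the standard resolution relative to $\g_{\0}$. Its terms $Q_n=\Ind(S^n)^*$ are finite-dimensional.

\subsection{The Coderived Category}
We take differentials to be odd. Thus a \emph{complex} is a $\Z$-graded $(\g,K)$-module with an odd square-zero endomorphism $d$ of degree one, which commutes with $K$ and supercommutes with $\g$. Changing the parity of the terms of odd degree recovers the usual convention. The shift $\Sigma$ changes both degree and parity.

Let $\bD=\bD(\g,K)$ be the \emph{coderived category}. It is the quotient of the homotopy category of complexes by the smallest localizing subcategory containing the total complexes of short exact sequences of complexes. The following facts hold over any locally noetherian Grothendieck category; see \cite[Section 3]{Pos11}, \cite{PS22} and \cite[Proposition 2.3]{Kra05}.
\begin{itemize}
\item[(D1)] Short exact sequences of complexes give triangles, and coproducts are computed termwise. Hence the union of a countable chain of subcomplexes is its homotopy colimit.
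\item[(D2)] Bounded below acyclic complexes vanish in $\bD$. For modules $M,N$ one has $\Hom_{\bD}(M,\Sigma^nN)=\Ext^n_{\cC}(M,N)$.
\item[(D3)] $\bD$ is equivalent to the homotopy category of complexes of injectives. The finitely generated modules are compact and generate $\bD$.
\end{itemize}

Tensoring with a complex preserves short exact sequences and coproducts. So $\bD$ is a tensor triangulated category with unit $\C$. On $\cC$, the functor $-\otimes M$ has a right adjoint which preserves injectives. These adjoints give an internal Hom on complexes of injectives which is exact in each variable. Consequently, the dualizable objects of $\bD$ form a thick subcategory. It contains the finite-dimensional modules.

The \emph{stable category} $\Stab(\g,K)\subseteq\bD$ consists of the acyclic complexes, as in \cite{Kra05}. When $\g_{\0}=\fk$ and $K$ is reductive, it is the usual stable module category.

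\section{Supports}\label{S:supp}

\subsection{Homological Elements}
The letters $L,L'$ denote algebraically closed extension fields of $\C$, and $M_L=M\otimes L$.

\begin{defn}
An element $x\in V_L$ is \emph{homological} if $x^2=\frac12[x,x]$ is a semisimple element of $\fk_L$. Homological elements $x\in V_L$ and $y\in V_{L'}$ are \emph{equivalent}, written $x\sim y$, if there are $\C$-embeddings of $L$ and $L'$ in a field $\Omega$ such that $y=c\Ad(k)x$ for some $k\in K(\Omega)$ and $c\in\Omega^\times$. The set of equivalence classes is denoted by $\cX=\cX(\g,K)$.
\end{defn}

For $\fk=\g_{\0}$ these are the homological elements of \cite{GHSS22}. Every class has a representative with $x^2\in\ft_L$.

The closure of the image of the orbit map $(K\times\mathbb G_m)_L\to V$ at $x$ is a $K$-stable cone whose components are permuted transitively by $K$. The element $x$ is equivalent to the generic point of each component. So $\cX$ is the set of those cones of this kind whose generic points are homological. A subset of $\cX$ is \emph{closed} if it consists of the classes lying in a closed $K$-stable cone. For $K=1$, the space $\cX\setminus\{0\}$ underlies the projective scheme $[x,x]=0$.

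\subsection{Duflo--Serganova Functors}
Let $x\in V_L$ be homological and put $h=x^2$. For a complex $M$, regarded as the direct sum of its terms, $h$ is diagonalizable on $M_L$ and $(d+x)^2=h$. Let $M_L^h$ be the kernel of $h$, and define the super vector space
\[
\DS_xM=H(M_L^h,\,d+x).
\]
In particular, $\DS_0M$ is the total cohomology of $M$.

\begin{lemma}\label{L:DS}
The functor $\DS_x$ is a symmetric monoidal homological functor on $\bD$ which preserves coproducts. Whether $\DS_xM$ vanishes depends only on the class of $x$.
\end{lemma}

\begin{proof}
The functor $M\mapsto M_L^h$ is exact and preserves sums, and a homotopy for $d$ is a homotopy for $d+x$. So $\DS_x$ descends to $\bD$ and is homological.

The space $(M\otimes N)_L^h$ is the sum of the products $M_c\otimes_LN_{-c}$ of eigenspaces of $h$. For $c\neq0$, the operator $(2c)^{-1}(d+x)\otimes1$ contracts this summand. For $c=0$ the K\"unneth formula applies.

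Field extension and conjugation do not affect vanishing. Neither does scaling, since multiplying $M^n$ by $c^{-n}$ conjugates $d+x$ to $c^{-1}(d+cx)$.
\end{proof}

Define $\supp M=\{[x]\in\cX:\DS_xM\neq0\}$. Theorem~\ref{T:main}(b) follows from Lemma~\ref{L:DS}.

\subsection{Filtrations}
The following observation will be used three times.

\begin{lemma}\label{L:filt}
Let $0=E_{-1}\subseteq E_0\subseteq E_1\subseteq\cdots$ be an exhaustive filtration of a vector space $E$. Let $D$ be an operator with $DE_n\subseteq E_{n+1}$. Let $\pi$ be an idempotent which preserves the filtration, commutes with $D$, and satisfies $D^2\pi=0$. If the induced operator $\gr D$ of degree one is exact on $\gr E$, then $D$ is exact on $\pi E$.
\end{lemma}

\begin{proof}
Let $e\in\pi E_n$ be a cycle. Then $e\equiv De'$ modulo $E_{n-1}$ for some $e'\in E_{n-1}$, so $e-D\pi e'$ is a cycle in $\pi E_{n-1}$. Now use induction on $n$.
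\end{proof}

\begin{cor}\label{C:induced}
If $M$ is induced and $x\neq0$ is homological, then $\DS_xM=0$.
\end{cor}

\begin{proof}
The PBW filtration of $\Ind W$ is $K$-stable. The associated graded space is $\Lambda(V)\otimes W$, on which multiplication by $x$ is exact. Apply Lemma~\ref{L:filt} with $\pi$ the projection onto the kernel of $x^2$.
\end{proof}

\section{Residue Objects}\label{S:residue}

\subsection{The Regular Bimodule}\label{SS:B}
Let $K$ act on $\C[K]$ by left translation $\lambda$ and right translation $\rho$. Use $\lambda$ to form the $(\g,K)$-module
\[
B=U(\g)\otimes_{U(\fk)}\C[K],
\]
and denote its action by $\ell$. Choose a homogeneous basis $\{z_i\}$ of $\g$ extending a basis of $\fk$. For $z\in\g$ write $\Ad(k)z=\sum c_i(k)z_i$, and put $\hat z=\sum z_i\otimes c_i\in\g\otimes\C[K]$. Define
\begin{align*}
r(z)(u\otimes f)&=-(-1)^{|z||u|}\sum uz_i\otimes c_if,\\
r(k)(u\otimes f)&=\det(\Ad(k)|_{\fk})^{-1}\,u\otimes\rho(k)f .
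\end{align*}

Since $\hat z$ is invariant under $\Ad\otimes\lambda$, the operator $r(z)$ is well defined and supercommutes with $\ell$. The map $z\mapsto\hat z$ preserves brackets, so $r$ is a representation of $\g$. For $z\in\fk$ one has $\sum c_i\lambda(z_i)=-\rho(z)$ and $\sum\lambda(z_i)c_i=\operatorname{tr}(\operatorname{ad}z|_{\fk})$. Hence $r(z)$ is the differential of the action $r$ of $K$. Thus $\ell$ and $r$ are two supercommuting $(\g,K)$-module structures on $B$.

Let $B_{\le n}$ be the PBW filtration, which is stable under both actions of $K$. Then $\gr B=\operatorname{Sym}(\g/\fk)\otimes\C[K]$, where $\operatorname{Sym}(\g/\fk)=\operatorname{Sym}(\g_{\0}/\fk)\otimes\Lambda(V)$. On $\gr B$, the degree one operators induced by $\ell(z)$ and $r(z)$ are multiplication by $z$ and by $-\hat z$.

\begin{lemma}\label{L:tensor}
For $M\in\cC$ there is a natural automorphism of the space $B\otimes M$ which carries the pair of actions
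\[
(\ell\text{ on }B\text{ alone},\ r\text{ diagonal})\qquad\text{to}\qquad(\ell\text{ diagonal},\ r\text{ on }B\text{ alone}).
\]
\end{lemma}

\begin{proof}
Regard $\C[K]\otimes M$ as the space of regular maps $F:K\to M$, and set $\widetilde F(k)=kF(k)$. The bijection $F\mapsto\widetilde F$ has the required effect on the two actions of $K$. By the tensor identity it extends to an isomorphism for the two actions $\ell$ of $\g$.

It remains to compare the actions $r(z)$, and it suffices to do so on the generators $1\otimes F$. The diagonal action sends $1\otimes F$ to $-\sum z_i\otimes c_iF+1\otimes zF$. The image of this element is
\[
-\sum z_i\otimes c_i\widetilde F-1\otimes\sum c_iz_i\widetilde F+1\otimes\widetilde{zF}.
\]
The last two terms cancel because $kz=(\Ad(k)z)k$ on $M$. What remains is $r(z)(1\otimes\widetilde F)$.
\end{proof}

\subsection{The Projection Formula}
Let $t$ be an even variable of degree one.

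\begin{defn}
For a homological element $x\in V_L$, the \emph{residue object} $\kappa_x\in\bD$ is the kernel of $r(x^2)$ on $B_L[t^{\pm1}]$, with differential $t\,r(x)$ and with $(\g,K)$ acting through $\ell$.
\end{defn}

\begin{prop}\label{P:proj}
For every $M\in\bD$ one has $\kappa_x\otimes M\cong\kappa_x\otimes_L\DS_xM$. Thus $\kappa_x\otimes M$ is a direct sum of copies of $\kappa_x$ and $\Pi\kappa_x$, indexed by a basis of $\DS_xM$.
\end{prop}

\begin{proof}
Put $h=x^2$ and $\delta=d_M+tx$. By Lemma~\ref{L:tensor}, $\kappa_x\otimes M$ is isomorphic to the kernel of $r(h)\otimes1+1\otimes h$ on $(B\otimes M)_L[t^{\pm1}]$. Here $(\g,K)$ acts on $B$ alone, and the differential is $D=t\,r(x)\otimes1+1\otimes\delta$.

The decomposition $M_L=M_L^h\oplus hM_L$ splits this complex in two. On the second summand, $[D,1\otimes\delta]=2t^2(1\otimes h)$ is invertible and commutes with $D$, so that summand is contractible. The first summand is
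\[
\kappa_x\otimes_{L[t^{\pm1}]}\big(M_L^h[t^{\pm1}],\delta\big).
\]
Over the graded field $L[t^{\pm1}]$, the second factor is homotopy equivalent to its cohomology, which is $(\DS_xM)[t^{\pm1}]$.
\end{proof}

\subsection{Orthogonality}

\begin{prop}\label{P:orth}
If $x\in V_L$ and $y\in V_{L'}$ are homological and not equivalent, then $\DS_y\kappa_x=0$.
\end{prop}

\begin{proof}
Let $E=B\otimes L[t^{\pm1}]\otimes L'$, and let $\pi$ be the projection onto the common kernel of $r(x^2)$ and $\ell(y^2)$. Then $\DS_y\kappa_x$ is the homology of $D=\ell(y)+t\,r(x)$ on $\pi E$.

Put $R=\C[K]\otimes L[t^{\pm1}]\otimes L'$. For the PBW filtration, $\gr E=\operatorname{Sym}(\g/\fk)\otimes R$, and $\gr D$ is multiplication by $v=y-t\hat x\in V\otimes R$. A common zero on $\operatorname{Spec}R$ of the coordinates of $v$ would give an equivalence $y=t\Ad(k)x$. So these coordinates generate the unit ideal, and some $R$-linear form on $V\otimes R$ takes the value $1$ on $v$. Contraction with this form shows that $\gr D$ is exact. Now apply Lemma~\ref{L:filt}.
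\end{proof}

\section{Generating the Unit}\label{S:gen}

Let $\bL$ be the localizing tensor ideal of $\bD$ generated by the residue objects. The goal of this section is to show that $\bL=\bD$.

\subsection{A Relative Cochain Complex}
Choose a $T$-stable decomposition $\g_{\0}=\ft\oplus\fm$, and set $A=\Lambda(\fm^*)\otimes S$. Here $\fm^*$ is odd and has degree one. Let
\[
\cK=C^\bullet(\g,\ft;B)=(B\otimes A)^T
\]
be the relative cochain complex for the action $r$. Through $\ell$ it is a bounded below complex of $(\g,K)$-modules. Its differential is $\sum r(e_\alpha)\otimes e^\alpha+1\otimes d_A$. In this formula $\{e_\alpha\}$ and $\{e^\alpha\}$ are dual bases for $\fm\oplus V$, and $d_A$ is the derivation dual to the bracket followed by projection along $\ft$.

\begin{prop}\label{P:euler}
The unit $\C$ is a direct summand of $\cK\otimes\cK'$ for some $\cK'\in\bD$.
\end{prop}

\begin{proof}
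We first compute the cohomology of $\cK$ as a vector space. Let $I\subseteq A$ be the ideal generated by $(\g/\fk)^*$. Since $\fk$ is a subalgebra, the subspaces
\[
F_s=\sum_{n-p\le s}(B_{\le n}\otimes I^p)^T
\]
are subcomplexes. This filtration is exhaustive, and it is bounded below in each degree.

Identify $\gr B$ with $\operatorname{Sym}(\g/\fk)\otimes\C[K]$ using the generators $\hat z$ in place of $z$. Then $\gr r(z)$ is multiplication by $-z$, and $r(K)$ acts diagonally, up to a character. Therefore $\gr\cK$ is the total complex of $C^\bullet(\fk,\ft;\mathrm{Kos}\otimes\C[K])$, with coefficients twisted by a character of $K$, where
\[
\mathrm{Kos}=\big(\operatorname{Sym}(\g_{\0}/\fk)\otimes\Lambda(\g_{\0}/\fk)^*\big)\otimes\big(\Lambda(V)\otimes S\big).
\]
This is a product of two $K$-equivariant Koszul complexes, and its cohomology is one-dimensional. Twisting $\C[K]$ by a character does not change its isomorphism class.

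Hence, up to a shift in degree and parity, $\gr\cK$ has the cohomology of $C^\bullet(\fk,\ft;\C[K])$, concentrated in a single filtration degree. The same is then true of $\cK$. But $C^\bullet(\fk,\ft;\C[K])$ is the algebraic de Rham complex of the smooth affine variety $K/T$, so it computes $H^\bullet(K/T,\C)$ \cite{Gro66}. The space $K/T$ is homotopy equivalent to the quotient of a compact Lie group by a maximal torus, and so has positive Euler characteristic.

Thus $H(\cK)$ is finite-dimensional and has nonzero superdimension. By (D1) and (D2), $\cK$ is built from its cohomology modules by finitely many triangles, so it is dualizable. Its categorical dimension lies in $\operatorname{End}_{\bD}(\C)=\C$, and applying $\DS_0$ shows that it is nonzero. This dimension is a composite $\C\to\cK\otimes\cK^\vee\to\C$, which proves the claim.
\end{proof}

\subsection{Complexes Attached to Graded Modules}
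In this subsection $S$ and its modules are graded by $\Z\times X(T)$. Let $\fa\subseteq S$ be the ideal generated by the $\fm$-coordinates of the quadratic map $x\mapsto x^2$. For $\mu\in X(T)$, let $q_\mu\in S^2$ be obtained by applying $\mu$ to the $\ft$-component of $x^2$. It has weight zero.

Call a graded $S$-supermodule $N$ \emph{admissible} if $\fa N=0$ and $q_\mu N_\mu=0$ for every weight $\mu$. For any graded $N$ put
\[
\kappa(N)=(B\otimes N)^T=\bigoplus_\mu B_{-\mu}\otimes N_\mu,\qquad d_0=\sum r(x_i)\otimes\xi_i,
\]
where $B_{-\mu}$ is a weight space for $r$. If $\fa N=0$, then $d_0^2$ acts on $B_{-\mu}\otimes N_\mu$ as $-1\otimes q_\mu$. Every $B_{-\mu}$ is nonzero. So a module killed by $\fa$ is admissible if and only if $d_0^2=0$.

The functor $\kappa$ is exact and commutes with sums and unions. Admissible modules are closed under sums and subquotients. If $N$ is admissible, $n\in N_\nu$, and $s\in S$ has weight $\mu$, then
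\begin{equation}\label{E:weight}
q_\mu sn=q_{\mu+\nu}sn-sq_\nu n=0 .
\end{equation}
It follows that localizations of $N$ at homogeneous elements are admissible.

\begin{prop}\label{P:devissage}
If $N$ is admissible, then $\kappa(N)\in\bL$.
\end{prop}

\begin{proof}
For a homogeneous prime $\fp$, let $N_{(\fp)}$ denote the localization at all homogeneous elements outside $\fp$. Let $F=(S/\fp)_{(\fp)}$. This is a graded field: its graded modules are free, and inclusions between them split.

Suppose first that $N$ is a free $F$-module on one homogeneous generator, of weight $\nu$. After a parity change we may take the generator to be even. Let $L$ be an algebraic closure of the fraction field of $S/\fp$, and let $x\in V_L$ be the tautological point. Since $\fa\subseteq\fp$, we have $x^2\in\ft_L$, so $x$ is homological. Let $\Gamma=\{\mu\in X(T):\mu(x^2)=0\}$. This subgroup contains $\nu$, and by \eqref{E:weight} it contains all weights of $F$. Set
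\[
E=\bigoplus_{\mu\in\Gamma}L[t^{\pm1}]e^\mu ,
\]
and let an element $s\in F$ of degree $m$ and weight $\mu$ act as multiplication by $s(x)t^me^\mu$. Then $E$ is an admissible graded $F$-module, and $\kappa(E)=\kappa_x$. Since $E$ is nonzero in every bidegree in $\Z\times\Gamma$, the module $N$ is a summand of $E$. Hence $\kappa(N)\in\bL$. Taking sums gives the result for every admissible graded $F$-module.

For general $N\neq0$, use induction on the largest dimension $m$ of $S/\fp$ among the homogeneous primes with $N_{(\fp)}\neq0$. There is a natural map
\[
N\longrightarrow\bigoplus_{\dim S/\fp=m}N_{(\fp)} .
\]
Its kernel and cokernel are admissible, and they vanish at all homogeneous primes of dimension at least $m$. So induction applies to them. Each $N_{(\fp)}$ in the sum is the union of the annihilators of the powers $\fp^n$. The successive quotients are admissible graded modules over $(S/\fp)_{(\fp)}$. By the first case and (D1), $\kappa(N_{(\fp)})\in\bL$, and hence $\kappa(N)\in\bL$.
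\end{proof}

\subsection{The Generation Theorem}

\begin{theorem}\label{T:gen}
The residue objects generate $\bD$ as a localizing tensor ideal.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:euler} it suffices to prove that $\cK\in\bL$. Put $A_j=\Lambda^j(\fm^*)\otimes S$. The differential of $\cK$ is a sum $d_{-1}+d_0+d_1$, where $d_i$ changes $j$ by $i$. The component $d_0$ is the operator $\sum r(x_i)\otimes\xi_i$ considered above. The component $d_{-1}$ is $1\otimes\partial$, where $\partial$ is the $S$-linear Koszul differential on $A$ for the generators of $\fa$.

Let $Z_j\subseteq A_j$ be the kernel of $\partial$, and set
\[
G_j=\big(B\otimes(Z_j\oplus A_{>j})\big)^T,\qquad G_j'=\big(B\otimes(\partial A_{j+1}\oplus A_{>j})\big)^T .
\]
These are subcomplexes of $(\g,K)$-modules, and they form a finite chain $\cK=G_0\supseteq G_0'\supseteq G_1\supseteq\cdots\supseteq0$.

The quotient $G_j'/G_{j+1}$ is $\big(B\otimes(\partial A_{j+1}\oplus A_{j+1}/Z_{j+1})\big)^T$. Let $\sigma$ be the inverse of $d_{-1}$ on the first summand and zero on the second. Then $[d_{-1},\sigma]=1$. Also $[d_0,\sigma]=0$, because $\partial$ is $S$-linear. Finally $[d_1,\sigma]=0$, because both operators map the first summand to the second and kill the second. So this quotient is contractible.

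The quotient $G_j/G_j'$ is $\kappa(H_j)$ with differential $d_0$, where $H_j=Z_j/\partial A_{j+1}$. Koszul homology is killed by $\fa$, and $d_0^2=0$ on this quotient. So $H_j$ is admissible. Proposition~\ref{P:devissage} and (D1) now give $\cK\in\bL$.
\end{proof}

\section{Stratification and Nilpotence}\label{S:strat}

\subsection{Localizing Tensor Ideals}
The support of a subcategory is the union of the supports of its objects.

\begin{theorem}\label{T:strat}
Let $(\g,K)$ be a Harish-Chandra pair.
\begin{itemize}
\item[(a)] An object of $\bD(\g,K)$ with empty support is zero.
\item[(b)] Support is a bijection from the localizing tensor ideals of $\bD(\g,K)$ to the subsets of $\cX$. Its inverse sends $W$ to $\{M:\supp M\subseteq W\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M\in\bD$. By Theorem~\ref{T:gen}, the objects $\kappa_x\otimes M$ generate the same localizing tensor ideal as $M$. By Proposition~\ref{P:proj}, this is the ideal generated by the $\kappa_x$ with $[x]\in\supp M$. This proves (a), and shows that every localizing tensor ideal is determined by its support.

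Let $y$ be homological. The kernel of $\DS_y$ is a localizing tensor ideal which does not contain $\C$. By Theorem~\ref{T:gen}, $\DS_y\kappa_x\neq0$ for some $x$. Proposition~\ref{P:orth} then gives $\supp\kappa_x=\{[y]\}$. So for every $W\subseteq\cX$, the localizing tensor ideal $\{M:\supp M\subseteq W\}$ has support exactly $W$.
\end{proof}

It follows that Duflo--Serganova functors account for all residue fields, in the following sense.

\begin{cor}
Let $\Phi$ be a tensor triangulated functor from $\bD$ to a nonzero tensor triangulated category in which the product of two nonzero objects is nonzero. If $\Phi$ preserves coproducts, then $\Phi$ and $\DS_x$ kill the same objects for a unique $[x]\in\cX$.
\end{cor}

\begin{proof}
By Theorem~\ref{T:gen}, $\Phi(\kappa_x)\neq0$ for some $x$. Apply $\Phi$ to Proposition~\ref{P:proj}. Uniqueness follows from Theorem~\ref{T:strat}(b).
\end{proof}

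\subsection{The Stable Category}\label{SS:stable}
The complex $Q$ is the union of the bounded subcomplexes $Q_{<n}=(Q_{n-1}\to\cdots\to Q_0)$. By Corollary~\ref{C:induced}, $\supp Q=\{0\}$. Let $J$ be the cone of $Q\to\C$. Then $\supp J=\cX\setminus\{0\}$.

If $M$ is acyclic, then $Q\otimes M$ has empty support, so $M\cong J\otimes M$. Thus $\Stab(\g,K)=\ker\DS_0$ is a tensor triangulated category with unit $J$. Its localizing tensor ideals are exactly the localizing tensor ideals of $\bD$ contained in it. Theorem~\ref{T:main}(a) therefore follows from Theorem~\ref{T:strat}.

\subsection{A Nilpotence Theorem}
The colimit argument used in \cite[Section 5]{HN24} now applies to every pair.

\begin{theorem}
Let $f:M\to N$ be a morphism in $\bD$, where $M$ is a finite-dimensional module and $N$ is arbitrary. If $\DS_xf=0$ for all homological $x$, then $f^{\otimes n}=0$ for some $n\geq1$.
\end{theorem}

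\begin{proof}
By duality we may assume that $M=\C$. The homotopy colimit of $\C\to N\to N^{\otimes2}\to\cdots$, with maps $f\otimes1$, has empty support and so is zero. Since $\C$ is compact, one of the composites $f^{\otimes n}$ vanishes.
\end{proof}

\section{Realization of Supports}\label{S:real}

\subsection{Koszul Complexes}
Regard $V$ as an odd abelian Lie superalgebra, acting on $\Lambda(V^*)$ by contractions $\iota$. For a $\Z$-graded $S$-module $N$, the Koszul complex $\Lambda(V^*)\otimes N$ is a complex of $V$-modules, with differential $d=\sum\iota(x_i)\otimes\xi_i$ and with the grading of $N$. For $y\in V_L$, the operator $d+y$ is the Koszul differential of the sequence $\xi_i+\xi_i(y)$. Hence
\begin{equation}\label{E:tor}
\DS_y\big(\Lambda(V^*)\otimes N\big)=\Tor^S_\bullet(N,L_{-y}),
\end{equation}
where $L_{-y}$ is the field $L$ with $S$ acting by evaluation at $-y$.

\subsection{The Realization Theorem}
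The next result proves Theorem~\ref{T:main}(d). Note that $0$ lies in the support of every nonzero module, and that $\{0\}$ is the support of $\Ind\C$.

\begin{theorem}
Let $Z\subseteq V$ be a nonempty closed $K$-stable cone. There is a finitely generated $(\g,K)$-module $M$ such that, for every nonzero homological $y\in V_L$, one has $\DS_yM\neq0$ if and only if $y\in Z(L)$.
\end{theorem}

\begin{proof}
After intersecting with a closed cone which contains all homological elements, we may assume that $x^2\in\fk$ for all $x\in Z$. Let $N=\bigoplus N_n$ be the coordinate ring of $Z$. Place $P_n=U(\g)\otimes_{U(\fk)}N_n^*$ in degree $-n$, and define
\[
d(u\otimes\varphi)=(-1)^{|u|}\sum ux_i\otimes\xi_i\varphi,\qquad(\xi\varphi)(s)=\varphi(\xi s).
\]
On $Z$ write $x^2=\sum f_a(x)z_a$, with $z_a\in\fk$. Then $d^2(u\otimes\varphi)=-u\otimes\sum z_a(f_a\varphi)$. Up to sign, $\sum z_af_a$ is the transpose of the vector field $x\mapsto[x^2,x]$ on $Z$, which is zero. So $P$ is a complex.

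Since $\Tor^S(N,\C)$ is finite-dimensional, we can choose $m\geq1$ such that $\Lambda(V^*)\otimes N$ is exact in all degrees greater than $m$. Put $M=P_m/dP_{m+1}$.

Suppose that $y\in Z(L)$. Let $P'$ be the complex $M\to P_{m-1}\to\cdots\to P_0$. The $P_n$ are induced, so $\DS_yP'\cong\DS_yM$ by Corollary~\ref{C:induced}. Let $e_n=1\otimes\operatorname{ev}_y\in(P_n)_L$, where $\operatorname{ev}_y$ is evaluation at $y$. Then $de_n=ye_{n-1}$. Hence $e=\sum_{n\le m}(-1)^ne_n$ is killed by $d+y$ in $P'_L$, and so also by $y^2$. The augmentation $P'\to\C$ is a map of complexes which sends $e$ to $1$. Therefore $\DS_yM\neq0$.

Suppose that $y\notin Z(L)$. For the PBW filtration, $\gr P$ is the tensor product of $\operatorname{Sym}(\g_{\0}/\fk)$ with the graded dual of $\Lambda(V^*)\otimes N$, up to signs. In particular, it is exact at $\gr P_{m+1}$. So if $q\in P_{m+1}$ has symbol killed by $\gr d$, we can lower its filtration degree by subtracting a boundary, without changing $dq$. It follows that, for the quotient filtration,
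\[
\gr M=\operatorname{coker}(\gr d)=\operatorname{Sym}(\g_{\0}/\fk)\otimes\overline M .
\]
Here $\overline M$ is a finite-dimensional $\Lambda(V)$-module whose dual has the right resolution $\Lambda(V^*)\otimes N_{\ge m}$. By (D2) for the abelian algebra $V$ and \eqref{E:tor}, the homology of $y$ on $\overline M{}^*_L$ is $\Tor^S(N_{\ge m},L_{-y})$. This is zero because $-y\notin Z(L)$. So $\gr y$ is exact on $\gr M_L$, and Lemma~\ref{L:filt} gives $\DS_yM=0$.
\end{proof}

\section{Applications}\label{S:app}

\subsection{Finite Homological Dimension}
We now prove Theorem~\ref{T:main}(c), with a uniform bound.

\begin{theorem}\label{T:pd}
For a $(\g,K)$-module $M$ the following are equivalent.
\begin{itemize}
\item[(a)] $\DS_xM=0$ for all nonzero homological $x$.
\item[(b)] $M$ has finite injective dimension.
\item[(c)] $M$ has finite projective dimension.
\end{itemize}
When these hold, both dimensions are at most $\dim\g_{\0}$. If $M$ is finitely generated, (c) may be tested on finitely generated modules. If $M$ has countable dimension, (a) may be tested on the complex points $x\in V$ with $x^2\in\ft$.
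\end{theorem}

\begin{proof}
Assume (a). Then $J\otimes M$ has empty support, so $M\cong Q\otimes M$ in $\bD$ by Theorem~\ref{T:strat}(a). Let $N$ be finitely generated. Since $N$ is compact,
\[
\Ext^n(N,M)=\varinjlim_m\Hom_{\bD}\big(N,\Sigma^n(Q_{<m}\otimes M)\big).
\]
The modules $Q_j\otimes M$ are induced and lie in degrees $-j\le0$. By Lemma~\ref{L:induced}, every term of the limit vanishes for $n>n_0$. So $M$ has injective dimension at most $n_0$.

Assume (b). By Lemma~\ref{L:induced}, injective modules have projective dimension at most $n_0$. Induction on the length of an injective resolution gives the same bound for $M$.

Assume (c). The cone of $Q_{<n}\otimes M\to M$ is isomorphic to $\Sigma^n(\Omega_n\otimes M)$ for a finite-dimensional module $\Omega_n$. For large $n$ one has $\Ext^n(M,\Omega_n\otimes M)=0$, so $M$ is a summand of $Q_{<n}\otimes M$ in $\bD$. Corollary~\ref{C:induced} gives (a). If $M$ is finitely generated, then so is the test module $\Omega_n\otimes M$.

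Finally, let $M$ have countable dimension. Then $\g$, $\ft$ and the $\g$-module $M$ are defined over a countable subfield $k_0\subset\C$. Let $x\in V_L$ be nonzero with $x^2\in\ft_L$, and let $k_1$ be generated over $k_0$ by the coordinates of $x$. There is a $k_0$-embedding of $k_1$ in $\C$. It carries $x$ to a nonzero $x'\in V$ with $x'^2\in\ft$. The spaces $\DS_xM$ and $\DS_{x'}M$ are scalar extensions of the same $k_1$-vector space, so they vanish together.
\end{proof}

\begin{cor}\label{C:U}
Let $\g$ be a finite-dimensional Lie superalgebra.
\begin{itemize}
\item[(a)] A $U(\g)$-supermodule $M$ has finite projective dimension if and only if $M_L$ is free over $L[x]/(x^2)$ for all $L$ and all nonzero $x\in V_L$ with $[x,x]=0$.
\item[(b)] For any pair $(\g,K)$, the category $\cC_{(\g,K)}$ has finite global dimension if and only if $V$ contains no nonzero homological element.
\end{itemize}
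\end{cor}

\begin{proof}
Part (a) is the case $K=1$. For (b), apply Theorem~\ref{T:pd} first to the trivial module and then to all modules.
\end{proof}

For $K=1$, part (b) is B\o gvad's theorem \cite{Bog84}.

\subsection{Category $\cO$}
Let $\g$ be classical, so that $\g_{\0}=\Lie G_{\0}$ for a connected reductive group $G_{\0}$ acting compatibly on $\g$. Let $B_{\0}=T\ltimes N_{\0}$ be a Borel subgroup of $G_{\0}$. Category $\cO$ consists of the finitely generated $\g$-supermodules which are semisimple over $\ft$ and locally finite over $\Lie N_{\0}$. The modules in $\cO$ with weights in $X(T)$ are the finitely generated $(\g,B_{\0})$-modules. So Theorem~\ref{T:main} provides a support theory for them, with values in $\cX(\g,B_{\0})$. The same holds for parabolic subgroups. Non-integral weights are handled by enlarging the torus, as in the following proof.

\begin{proof}[Proof of Theorem~\ref{T:O}]
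Let $\Gamma\subset\ft^*$ be the group generated by $X(T)$ and the weights of $M$. It is finitely generated and torsion free. Let $T'$ be the torus with character group $\Gamma$. The inclusions $X(T)\subseteq\Gamma\subset\ft^*$ give a surjection $T'\to T$ and a decomposition $\Lie T'=\ft\oplus\mathfrak z$, where $\mathfrak z$ acts trivially on $\g$. Put $\g'=\g\oplus\mathfrak z$ and $K'=T'\ltimes N_{\0}$.

The finitely generated $(\g',K')$-modules are exactly the modules in $\cO$ with weights in $\Gamma$, and they form a direct summand of $\cO$. Since $\cC_{(\g',K')}$ is locally noetherian, extensions between such modules are the same in $\cO$ and in $\cC_{(\g',K')}$. By Theorem~\ref{T:pd}, $M$ has finite projective dimension in $\cO$ if and only if $\DS_xM=0$ for all nonzero $x\in V$ with $x^2\in\ft$. It remains to deduce this from the vanishing on weight vectors.

Choose a strictly dominant cocharacter $\gamma$ of $T$ which separates the weights of $V\oplus\C$. Give a vector of weight $\mu$ the degree $\operatorname{Re}\langle\mu,\gamma\rangle$. The degrees occurring in $M$ form a discrete set which is bounded above.

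Let $x\neq0$ with $h=x^2\in\ft$, and let $x'$ be the component of $x$ of lowest degree. Then $x'$ is a weight vector which commutes with $h$. Comparing lowest components in $x^2=h$ shows that $x'^2=h$ if $x'$ has weight zero, and that $x'^2=0$ otherwise. In both cases $H(M^h,x')$ is a summand of $\DS_{x'}M$, which vanishes by hypothesis.

Now let $m\in M^h$ be nonzero with $xm=0$. The lowest component of $m$ is killed by $x'$, so it equals $x'm'$ for some homogeneous $m'\in M^h$. Then $m-xm'$ is a cycle which is zero or has higher lowest degree. After finitely many such steps we reach zero. Hence $\DS_xM=0$.
\end{proof}

If zero is not a weight of $\g_{\bar1}$, the test elements in Theorem~\ref{T:O} are the odd root vectors with $[x,x]=0$. For $\mathfrak q(n)$ one must add the odd part of the Cartan subalgebra.

\subsection{Examples}\label{SS:examples}

\subsubsection{$\g=\mathfrak{gl}(1|1)$}
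Let $e,f$ be the odd root vectors and take $K=G_{\0}$. Then $\cX\setminus\{0\}=\{[e],[f],[e+f]\}$. The infinite zigzag module of \cite[Section 3.2]{HN24} is killed by $\DS_e$ and $\DS_f$, but it is not projective, and so it has infinite injective dimension. By Theorem~\ref{T:pd}, its support is $\{0,[e+f]\}$. For $K=1$, the element $e+f$ is no longer homological. So the same module has finite projective dimension over $U(\g)$.

\subsubsection{$\g=\mathfrak{sl}_2\ltimes\C^2$}
Here $V=\C^2$ is odd and abelian. For $K=1$ the cohomology ring $H^\bullet(\g,\C)\cong H^\bullet(\mathfrak{sl}_2,\C)$ is two-dimensional, whereas $\cX\setminus\{0\}=\mathbb P^1$.

Now take $K=B_{\0}$, let $\xi\in V^*$ be a highest weight vector, and put $N=S[\xi^{-1}]$. Each $N_n$ lies in Category $\cO$ for $\mathfrak{sl}_2$. So $\Lambda(V^*)\otimes N$ is a complex in Category $\cO$ for $\g$, and it is acyclic because $\xi$ is invertible. Let $M\in\cO$ be its module of cycles in degree zero. By (D2) and \eqref{E:tor}, $\DS_yM=\Tor^S(N_{\ge0},L_{-y})$. Since $N/N_{\ge0}$ is supported at the origin, for $y\neq0$ this space is nonzero exactly when $\xi(y)\neq0$. Thus $\supp M$ is dense but not closed.

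\subsection{}
We close with two remarks on scope. First, the ideals in Theorem~\ref{T:main} are closed under tensoring with all $(\g,K)$-modules. We do not classify the thick subcategories of $D^b(\cO)$ that are closed only under tensoring with finite-dimensional modules. Second, when $K=1$, the proofs of Theorem~\ref{T:main} and Corollary~\ref{C:U}(a) work without change over an algebraically closed field of characteristic $p>3$. This extends the criterion of \cite{DK19} to modules of arbitrary dimension.

\begin{thebibliography}{GHSS22}

\bibitem[AAH00]{AAH00} A.~Aramova, L.~Avramov, J.~Herzog, Resolutions of monomial ideals and cohomology over exterior algebras, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem[Bal20]{Bal20} P.~Balmer, Nilpotence theorems via homological residue fields, \emph{Tunis. J. Math.} 2 (2020).

\bibitem[BG75]{BG75} J.~Becker, D.~Gottlieb, The transfer map and fiber bundles, \emph{Topology} 14 (1975).

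\bibitem[BCR96]{BCR96} D.~Benson, J.~Carlson, J.~Rickard, Complexity and varieties for infinitely generated modules II, \emph{Math. Proc. Cambridge Philos. Soc.} 120 (1996).

\bibitem[BIK11]{BIK11} D.~Benson, S.~Iyengar, H.~Krause, Stratifying modular representations of finite groups, \emph{Ann. of Math.} 174 (2011).

\bibitem[BIKP18]{BIKP18} D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova, Stratification for module categories of finite group schemes, \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem[BGG78]{BGG78} I.~Bernstein, I.~Gelfand, S.~Gelfand, Algebraic bundles over $\mathbf P^n$ and problems of linear algebra, \emph{Funct. Anal. Appl.} 12 (1978).

\bibitem[BKN17]{BKN17} B.~Boe, J.~Kujawa, D.~Nakano, Tensor triangular geometry for classical Lie superalgebras, \emph{Adv. Math.} 314 (2017).

\bibitem[B\o g84]{Bog84} R.~B\o gvad, Some elementary results on the cohomology of graded Lie algebras, \emph{Ast\'erisque} 113--114 (1984).

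\bibitem[CS17]{CS17} K.~Coulembier, V.~Serganova, Homological invariants in category $\cO$ for the general linear superalgebra, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem[DK19]{DK19} C.~Drupieski, J.~Kujawa, Support varieties and modules of finite projective dimension for modular Lie superalgebras, with an appendix by L.~Avramov and S.~Iyengar, arXiv:1912.07117.

\bibitem[DS05]{DS05} M.~Duflo, V.~Serganova, On associated variety for Lie superalgebras, arXiv:math/0509198.

\bibitem[GHSS22]{GHSS22} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, The Duflo--Serganova functor, vingt ans apr\`es, arXiv:2203.00529.

\bibitem[Gro66]{Gro66} A.~Grothendieck, On the de Rham cohomology of algebraic varieties, \emph{Publ. Math. IH\'ES} 29 (1966).

\bibitem[Ham25]{Ham25} M.~Hamil, On localizing subcategories of Lie superalgebra representations, arXiv:2503.13639.

\bibitem[HN24]{HN24} M.~Hamil, D.~Nakano, The homological spectrum and nilpotence theorems for Lie superalgebra representations, arXiv:2404.04457.

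\bibitem[Hir25]{Hir25} S.~Hirota, Odd Verma's theorem, arXiv:2502.14274.

\bibitem[KV95]{KV95} A.~Knapp, D.~Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[Kra05]{Kra05} H.~Krause, The stable derived category of a noetherian scheme, \emph{Compos. Math.} 141 (2005).

\bibitem[LNW25]{LNW25} C.-J.~Lai, D.~Nakano, A.~Wilbert, Category $\cO$ for Lie superalgebras, arXiv:2505.17563.

\bibitem[Nee92]{Nee92} A.~Neeman, The chromatic tower for $D(R)$, \emph{Topology} 31 (1992).

\bibitem[Pos11]{Pos11} L.~Positselski, Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence, \emph{Mem. Amer. Math. Soc.} 212 (2011).

\bibitem[P\v S22]{PS22} L.~Positselski, J.~\v S\v tov\'\i\v cek, Derived, coderived, and contraderived categories of locally presentable abelian categories, \emph{J. Pure Appl. Algebra} 226 (2022).

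\bibitem[Sch26]{Sch26} S.~Schmidt, Beyond finite dimensions: Duflo--Ser\-ga\-no\-va cohomology, the formal superdimension, and a Kac--Wakimoto theorem for unitarizable supermodules, arXiv:2611.20729.

\bibitem[SS22]{SS22} V.~Serganova, A.~Sherman, Splitting quasireductive supergroups and volumes of supergrassmannians, preprint (2022).

\bibitem[SSV24]{SSV24} V.~Serganova, A.~Sherman, D.~Vaintrob, Sylow theorems for supergroups, arXiv:2404.11077.

\end{thebibliography}

\end{document}
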